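# Abbreviations, formula size, and number of quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which abbreviations can be removed from a formula without making it much larger? Berkholz, Kuske and Schwarz answered this for Boolean operators in modal logic and asked what happens in first-order logic. We show that, for every $k\ge2$, the $k$-variable fragment has exactly two succinctness classes. Removing bi-implication can force exponentially many quantifiers, already over a fixed signature and on finite structures, and counting quantifiers do not help.

For multi-modal logic, we pass from Boolean operators to all definable connectives. One finite set of connectives has polynomial translations in another if, and only if, its members are locally read-once over the other. In every other case the blow-up is exponential, and it is undecidable which case applies. With only one modality, we prove a decidable dichotomy for translations into basic modal logic and into its extensions by bi-implication and monotone modalities.

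## 1 Introduction

A logic is usually presented with a few primitive operators, and the others are introduced as abbreviations. Examples are bi-implication, the contingency operator $\Diamond p\land\Diamond\neg p$, and "everybody knows", $\Box_1p\land\Box_2p$. If a definition mentions an argument twice, then unfolding nested uses of it can take exponential space. We want to know when a better translation exists.

In propositional logic one always does [Pra75]. Berkholz, Kuske and Schwarz [BKS25] showed that modal logic is different. They call an operator *locally read-once* if, for each argument, it has a definition that mentions this argument only once. Such operators can be removed at polynomial cost, whereas bi-implication costs an exponential. Up to polynomials, complete Boolean bases therefore fall into exactly two classes. This leaves two basic questions. The first, posed in [BKS25], is whether the dichotomy holds in first-order logic. The second is what happens for abbreviations that are not Boolean.

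With equality and an unlimited supply of variables, bi-implication can be removed from first-order formulae at polynomial cost, because a truth value can be stored in additional variables [FR79, Avi01, BJ10]. With one variable we are in the modal logic S5, which has a single class [BKS25]. We settle all remaining cases: **for every $k\ge2$, removing bi-implication from $k$-variable logic requires exponentially many quantifiers** (Theorem 4.1). The modal proofs do not transfer, since a first-order formula can follow edges backwards and can retain a value at one element while it computes at another. We construct structures in which a value can only be read after all partial results have been erased.

For the second question, we prove that the sufficient condition of [BKS25] is also necessary, for arbitrary connectives on both sides. **Given finite sets $F$ and $G$ of definable modal connectives, $\mathrm{ML}[F]$ has polynomial translations in $\mathrm{ML}[G]$ if all members of $F$ are locally read-once over $G$, and is exponentially more succinct otherwise** (Theorem 5.1). It follows that polynomial translatability is undecidable, even for a fixed $G$, and that no finite set of connectives is maximally succinct.

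The proof of Theorem 5.1 uses one modality that occurs in neither $F$ nor $G$. In unimodal logic the criterion becomes false, and we determine the correct one for a class of targets that includes both classes of [BKS25] (Theorem 6.1). In particular, **every abbreviation of basic modal logic is either polynomially removable or exponentially succinct, and one can decide which**.

All lower bounds follow one plan. We stack $n$ layers, each of which passes one bit to the next. A part of the formula that receives the bit along a single branch of its syntax tree cannot pass it on. Hence the number of branches that carry the bit halves in each layer.

**Related work.** Exponential gaps are known for particular modal abbreviations, among them "everybody knows" [FHIK13] and contingency [DFHI14]. Schnoor [Sch14] compares operators that combine several accessibility relations and shows that their succinctness order can be arbitrarily complex. Fragments given by arbitrary definable connectives are surveyed in [BCGM26]. Pfau [Pfa26] extends the gap for bi-implication to further classes of Kripke structures and to CTL.

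Known gaps for finite-variable logics compare different numbers of variables [GS05, Vin24, UN26]. In Theorem 4.1, both logics have the same variables and quantifiers and differ in one Boolean operator. A read-once criterion also governs propositional bases, where Cherukhin [Che99] showed that it characterises *linear* translations.

Three ingredients come from earlier work. Our halving argument is the usual one for Strahler numbers [ELS14]. The random structures satisfy extension axioms in the style of Fagin [Fag76]. The device of adding one successor to a saturated set of successors, used in Lemma 5.3, is taken from the lower bound in [BKS25].

## 2 Definitions

**Modal logic.** Formulae of $\mathrm{ML}$ are built from propositional variables using $\top,\bot,\neg,\land,\lor$ and operators $\Diamond_m$, where $m$ ranges over a countably infinite set of modalities. We write $\Box_m$ for $\neg\Diamond_m\neg$. Formulae are evaluated in pointed Kripke structures, and $\equiv$ denotes equivalence over all of them.

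A *connective* is a formula $\chi(p_1,\dots,p_s)$ together with the list of its variables. For a set $F$ of connectives, $\mathrm{ML}[F]$ extends $\mathrm{ML}$ by formulae $\chi\langle\varphi_1,\dots,\varphi_s\rangle$ with $\chi\in F$. Their meaning is given by substitution, but $\chi$ is a single node of the syntax tree. The *size* $|\varphi|$ is the number of nodes. The unimodal version is denoted $\mathrm{ML}_1[F]$.

A formula is *read-once in $p$ over $G$* if it is equivalent to an $\mathrm{ML}[G]$-formula with at most one occurrence of $p$. It is *locally read-once over $G$* if this holds for each of its variables.

**First-order logic.** Let $F$ be a complete set of Boolean functions. Then $\mathrm{FO}^k[F]$ is relational first-order logic with equality, variables $x_1,\dots,x_k$, and Boolean operators from $F$. Let $\mathrm{DMor}=\{\top,\bot,\neg,\land,\lor\}$. The logic $\mathrm C^k$ extends $\mathrm{FO}^k[\mathrm{DMor}]$ by the quantifiers $\exists^{\ge r}$ for $r\ge1$.

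**Succinctness.** A logic $L$ has *polynomial translations* in $L'$ if every $\varphi\in L$ has an equivalent in $L'$ of size $|\varphi|^{O(1)}+O(1)$. Logics with polynomial translations in each other belong to the same *succinctness class*.

We call $L$ *exponentially more succinct* than $L'$ if there are $\varphi_n\in L$ of size $O(n)$ all of whose equivalents in $L'$ have size at least $2^n$. For finite sets of connectives, unfolding definitions gives size $2^{O(n)}$, so such a gap is optimal up to the constant in the exponent.

## 3 Two lemmas on syntax trees

The upper bounds rest on the following form of a result from [BKS25, Section 3.1].

**Lemma 3.1.** *For finite $F$ and $G$ there is a constant $\gamma$ with the following property. Let $\varphi\in\mathrm{ML}[F]$. Suppose that each sub-formula $\chi\langle\varphi_1,\dots,\varphi_s\rangle$ with $s\ge1$ has a largest argument $\varphi_i$ such that $\chi$ is read-once in $p_i$ over $G$. Then $\varphi$ has an equivalent in $\mathrm{ML}[G]$ of size at most $\gamma|\varphi|^\gamma$. The same holds for Boolean operators in $\mathrm{FO}^k$.*

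*Proof.* Fix the read-once definitions, and let $\gamma\ge3$ be an integer that bounds their sizes and those of the nullary connectives. Translate bottom-up, using at each node the definition that mentions a largest argument at most once. Let the arguments have sizes $n_1\ge\dots\ge n_s$. By induction, the result has size at most

$$\gamma\Bigl(1+n_1^\gamma+\gamma\sum_{i>1}n_i^\gamma\Bigr)\le\gamma\Bigl(1+\sum_in_i\Bigr)^\gamma .$$

The inequality follows from $(n_1+x)^\gamma\ge n_1^\gamma+\gamma n_1^{\gamma-1}x$. ∎

For the lower bounds, fix a formula $\psi$ and identify each node of its syntax tree with the sub-formula rooted there. Let $D$ be a set of nodes. A node is

- *$D$-quiet* if its sub-tree contains no node of $D$,
- *$D$-thin* if its sub-tree contains nodes of $D$, and they all lie on one branch,
- *$D$-thick* otherwise.

The children of a quiet node are quiet. A thin node has at most one child that is not quiet, and that child is thin. Let $w(D)$ be the number of *lowest* nodes of $D$, that is, of those without a proper descendant in $D$.

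**Lemma 3.2.** *If every node of $D'$ is $D$-thick, then $w(D)\ge2w(D')$.*

*Proof.* The lowest nodes of $D'$ have disjoint sub-trees, and each of these contains two lowest nodes of $D$. ∎

## 4 $k$-variable logic has exactly two succinctness classes

Fix $k\ge2$. Our signature has five $k$-ary relation symbols $R_A,R_B,R_C,R_E,R_N$ and one $(k-1)$-ary symbol $P$.

**Theorem 4.1.** *There are sentences $\Phi_n\in\mathrm{FO}^k[\mathrm{DMor}\cup\{\leftrightarrow\}]$ of size $O(n)$ such that every $\mathrm C^k$-sentence equivalent to $\Phi_n$ on finite structures contains at least $2^n$ quantifiers.*

A Boolean function is *locally monotone* if, in each argument, it is increasing or decreasing.

**Corollary 4.2.** *The logics $\mathrm{FO}^k[F]$ with $F$ finite and complete form exactly two succinctness classes. One consists of those for which all members of $F$ are locally monotone, the other of all remaining ones.*

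*Proof.* We use the following propositional facts from [BKS25, Sections 3.2 and 3.3].

- Every Boolean function is locally read-once over $\mathrm{DMor}\cup\{\leftrightarrow\}$. If it is locally monotone, it is locally read-once over $\mathrm{DMor}$.
- If $F$ is complete, the members of $\mathrm{DMor}$ are locally read-once over $F\cup\{\top,\bot\}$. So is $\leftrightarrow$ if some member of $F$ is not locally monotone.

The constants can be replaced by fixed sentences. By Lemma 3.1, each of the two families lies within one class. By Theorem 4.1, the two classes differ. ∎

The proof of Theorem 4.1 has three steps. We first define a finite labelled graph, the *template* (Section 4.1). We then build structures whose $(k-1)$-element subsets behave like points of the template (Section 4.2). Finally, we show that thin nodes cannot carry a bit through a layer of the template (Section 4.3).

### 4.1 The template

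Let $m=n+2$. The template $\mathcal T$ consists of disjoint *regions* $\Sigma_0,\dots,\Sigma_m$, where

$$\Sigma_0=\{t,f\},\qquad \Sigma_j=\{a,\,0,\,1,\,00,\,01,\,11,\,t,\,f\}\quad(j\ge1).$$

We attach the index $j$ to a point when its region matters, and we put $W_j=\Sigma_j\setminus\{a\}$. Each region $\Sigma_j$ with $j\ge1$ contains the following labelled edges:

- $xy\xrightarrow{A}x$ and $xy\xrightarrow{B}y$ for $xy\in\{00,01,11\}$;
- $C$-edges from $t$ to $00,01,11$, and from $f$ to $00,11$;
- $E$-edges from $0$ to all of $W_j$, and from $1$ to all of $\Sigma_j$.

We then pad these regions, separately for each label $\ell\in\{A,B,C,E\}$. A point with no outgoing $\ell$-edge in the above list gets one to $a$. A point with no incoming $\ell$-edge in the list gets one from $a$.

Finally, for $j\ge1$, there are $N$-edges from every point of $\Sigma_j$ to every point of $\Sigma_{j-1}\setminus\{t\}$, and one further $N$-edge from $a_j$ to $t_{j-1}$. The predicate $P$ holds at $t_0$ only. The template $\mathcal T^-$ is obtained by deleting $t_m$ and $01_m$.

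Consider the modal formulae

$$\varphi_0=P,\qquad \pi_j=\Diamond_E\Diamond_N\varphi_{j-1},\qquad \varphi_j=\Diamond_C\,\neg(\Diamond_A\pi_j\lor\Diamond_B\neg\pi_j).$$

**Lemma 4.3.** *In $\mathcal T$, the only point of $\Sigma_0\cup\dots\cup\Sigma_j$ that satisfies $\varphi_j$ is $t_j$. In $\mathcal T^-$, no point satisfies $\varphi_m$.*

*Proof.* Let $j\ge1$. Points of $\Sigma_0$ have no successors, so they falsify $\varphi_j$. In the other regions, every point except $01$ has a common $A$- and $B$-successor, and thus satisfies $\Diamond_A\pi_j\lor\Diamond_B\neg\pi_j$. The only $C$-predecessor of $01$ is $t$. Hence $\varphi_j$ can hold only at points $t_i$, and it holds there exactly if $\pi_j$ is false at $0_i$ and true at $1_i$.

By induction, $\Diamond_N\varphi_{j-1}$ holds nowhere in $\Sigma_i$ for $i<j$, and in $\Sigma_j$ it holds exactly at $a$. Both claims follow. ∎

For $0\le j<m$, let $\sim_j$ be the equivalence relation whose classes are $\{t_j,f_j\}$, the regions $\Sigma_i$ with $i>j$, and singletons otherwise. Note that $\sim_j$ refines $\sim_{j-1}$. Below, *neighbour* refers to an arbitrary but fixed label and direction.

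**(H1)** Two points of the same region $\Sigma_i$ with $i>j$ have neighbours in the same $\sim_j$-classes.

**(H2)** A point of $\mathcal T^-$ has neighbours in the same $\sim_{m-1}$-classes in $\mathcal T^-$ as in $\mathcal T$.

For the labels $A,B,C,E$, both properties hold because every point outside $\Sigma_0$ has incoming and outgoing edges of each label within its region. The deletion preserves this. For $N$, observe that $a_i$ has an edge to every point of $\Sigma_{i-1}$, and that every point of $\Sigma_i$ has an edge to every point of $\Sigma_{i-1}$ other than $t$.

### 4.2 Realisations

Let $U$ be a finite set, and call its $(k-1)$-element subsets *faces*. A *realisation* of a template on $U$ consists of two assignments.

- Each face gets a point of the template, its *type*.
- Each $k$-element set $K$ gets at most one *link* $(u,v,\ell)$, where $u\ne v$ belong to $K$. There must be an $\ell$-edge from the type of $K\setminus\{v\}$ to the type of $K\setminus\{u\}$. We say that the link *joins* these two faces.

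A realisation defines a relational structure. The relation $P$ holds of the enumerations of faces of type $t_0$. The relation $R_\ell(u,\bar z,v)$ holds if the entries are distinct and their set has the link $(u,v,\ell)$. In particular, the relations $R_\ell$ are pairwise disjoint.

A realisation is *$s$-rich* if $|U|\ge k$ and the following holds for every face $X$. Prescribe types for the $k-1$ faces of $X\cup\{y\}$ that contain a new element $y$, and prescribe a link that is consistent with the types, or no link. Then at least $s$ elements $y\in U\setminus X$ meet this prescription.

Rich realisations exist for every $s$. Choose the types uniformly and independently. Then choose independently for each $K$ one of its consistent options, including "no link". Given the type of $X$, different elements $y$ meet a prescription independently, each with probability bounded below by a positive constant. There are $O(|U|^{k-1})$ pairs of a face and a prescription, so the Chernoff bound gives an $s$-rich realisation for large $U$.

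We now translate $\varphi_j$ into a formula with free variables $x_1,\dots,x_{k-1}$. Read $\Diamond_\ell\theta$ as

$$\exists x_k\bigl(R_\ell(x_1,\dots,x_k)\land\theta(x_2,\dots,x_k)\bigr),$$

where the variables of $\theta$ are renamed cyclically. Read $\Diamond_A\pi\lor\Diamond_B\neg\pi$ as

$$\exists x_k\bigl((R_A(\bar x)\lor R_B(\bar x))\land(R_A(\bar x)\leftrightarrow\pi(x_2,\dots,x_k))\bigr).$$

The resulting formula has size $O(j)$. In a rich realisation, it holds of an enumeration of a face exactly if $\varphi_j$ holds at the type of that face. It is false on tuples with repetitions. Put

$$\Phi_n=\exists x_1\cdots\exists x_{k-1}\,\varphi_m .$$

By Lemma 4.3, $\Phi_n$ is true in rich realisations of $\mathcal T$ and false in rich realisations of $\mathcal T^-$.

Fix a $\mathrm C^k$-sentence $\psi$ that is equivalent to $\Phi_n$ on finite structures. Write all its quantifiers in the form $\exists^{\ge r}$, and let $s$ be the largest threshold that occurs.

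The *diagram* of an assignment to $x_1,\dots,x_k$ records its equality pattern, the types of the faces within its range, and its link, if any. We use the same word for any consistent record of this form. An *$x_i$-variant* of a diagram agrees with it on everything that does not involve $x_i$. The variant is *old* if $x_i$ equals another variable, and *fresh* otherwise.

In an $s$-rich realisation, the truth value of a sub-formula of $\psi$ depends on the diagram only. This follows by induction, since richness gives the rule

$$\exists^{\ge r}x_i\,\theta\ \text{ holds}\iff\theta\text{ holds at some fresh }x_i\text{-variant or at }r\text{ or more old ones.}\tag{1}$$

Thus the value of a quantifier node $\theta=\exists^{\ge r}x_i\,\theta'$ has a simple form. If the other $k-1$ variables are not pairwise distinct, it depends only on their equality pattern. Otherwise it equals $S_\theta(\sigma)$, where $\sigma$ is the type of the face they form and $S_\theta$ is a function from the template to $\{0,1\}$.

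### 4.3 Thin nodes cannot cross a region

We evaluate $\psi$ over $\mathcal T$. Two diagrams are *$j$-similar* if they have the same equality pattern and link, and corresponding faces have $\sim_j$-equivalent types. A formula is *$j$-invariant* if it does not distinguish $j$-similar diagrams. Let $D_j$ be the set of nodes of $\psi$ that are not $j$-invariant.

For $j\ge1$, atoms are $j$-invariant, and Boolean operators preserve invariance. Hence the lowest nodes of $D_j$ are quantifier nodes.

**Lemma 4.4.** *For $2\le j<m$, every node of $D_j$ is $D_{j-1}$-thick.*

*Proof.* Quiet and thin refer to $D_{j-1}$. Quiet nodes are $(j-1)$-invariant and therefore $j$-invariant.

Consider a thin node, and descend along thin children until a quantifier node $\theta$ is reached. All operators on the way belong to $\mathrm{DMor}$, and their other children are quiet. So the thin node is equivalent to

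$$\alpha\lor(\beta\land\theta)\quad\text{or}\quad\alpha\lor(\beta\land\neg\theta)\tag{2}$$

with $(j-1)$-invariant $\alpha$ and $\beta$.

Call a function $S\colon\mathcal T\to\{0,1\}$ *increasing* if it is constant on $\sim_j$-classes and satisfies

$$S(0_j)\le S(1_j),\qquad S(00_j)\le S(01_j)\le S(11_j).$$

Call it *decreasing* if $1-S$ is increasing. These conditions concern only the regions $\Sigma_h$ with $h\ge j$, and each of the two is preserved by disjunction. In view of (2), it suffices to prove the following.

*Claim. For every thin quantifier node $\theta$, the function $S_\theta$ is increasing or decreasing.*

We proceed by induction. Let $\theta=\exists^{\ge r}x_i\,\theta'$. If $\theta'$ is thin, write it as $\alpha\lor(\beta\land\theta'')$ according to (2), where $\theta''$ is a thin quantifier node or the negation of one. The function $S$ of $\theta''$ is increasing or decreasing by induction. If $\theta'$ is quiet, take $\alpha=\theta'$, $\beta=\bot$ and $S=0$.

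Fix a region $\Sigma_h$ with $h\ge j$. Let the variables other than $x_i$ form a face $X$ of type $\sigma\in\Sigma_h$. We examine the two alternatives of (1) as functions of $\sigma$.

*Old variants.* Here $X$ is the only face. Thus $\alpha$ and $\beta$ do not depend on $\sigma$, and $\theta''$ is either constant or equal to $S(\sigma)$. The condition that $r$ old variants satisfy $\theta'$ is therefore constant or equal to $S(\sigma)$.

*Fresh variants.* Sort these by their link and by the $\sim_{j-1}$-classes of the new faces. Within one sort, $\alpha$ and $\beta$ are constant, independently of $\sigma$. We ask when some variant of this sort satisfies $\theta'$.

- Suppose that no link joins $X$ to another face. Then the possible types of the new faces do not depend on $\sigma$. The answer is constant or equal to $S(\sigma)$.
- Suppose that the link joins $X$ to a new face of class $Z$. The possible types of that face form the set $\Gamma(\sigma)$ of neighbours of $\sigma$ in $Z$. By (H1), this set is empty for all $\sigma\in\Sigma_h$ or for none. Depending on the face that $\theta''$ refers to, the answer is constant, equal to $S(\sigma)$, or equal to
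$$S^\Gamma(\sigma)=\max\{S(\tau)\mid\tau\in\Gamma(\sigma)\}.$$

So on $\Sigma_h$, the function $S_\theta$ is a disjunction of constants, of $S$, and of functions $S^\Gamma$.

Let $h>j$. Then $S$ is constant on $\Sigma_h$. So is each $S^\Gamma$. This is clear if $Z$ is a region above $\Sigma_j$. Otherwise $Z=\Sigma_j$, the set $\Gamma(\sigma)$ is $\Sigma_j$ or $\Sigma_j\setminus\{t\}$, and $S(t_j)=S(f_j)$.

Let $h=j$, and consider the three groups $\{0,1\}$, $\{00,01,11\}$ and $\{t,f\}$. If $\Gamma$ consists of $N$-predecessors, then $S^\Gamma$ is constant, because $S$ is constant on $\Sigma_{j+1}$. Otherwise, the members of a group have the same neighbours, with the following exceptions.

| Neighbours | Group | Values of $S^\Gamma$ |
|---|---|---|
| $A$-successors | $00,01,11$ | $S(0),\ S(0),\ S(1)$ |
| $B$-successors | $00,01,11$ | $S(0),\ S(1),\ S(1)$ |
| $A$-predecessors | $0,1$ | $\max S\{00,01\},\ S(11)$ |
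| $B$-predecessors | $0,1$ | $S(00),\ \max S\{01,11\}$ |
| $C$-successors | $t,f$ | $\max S\{00,01,11\},\ \max S\{00,11\}$ |
| $C$-predecessors | $00,01,11$ | $\max S\{t,f\},\ S(t),\ \max S\{t,f\}$ |
| $E$-successors | $0,1$ | $\max S(W_j),\ \max S(\Sigma_j)$ |

The first four rows are increasing if $S$ is increasing, and decreasing if $S$ is decreasing. The fifth row is constant, since $S(01)$ lies between $S(00)$ and $S(11)$. The sixth is constant, since $S(t)=S(f)$.

The last row is always increasing. It is constant unless $S$ vanishes on all of $W_j$, and in that case $S$ is itself increasing. Consequently, the functions that make up $S_\theta$ are all increasing or all decreasing. This proves the claim. ∎

### 4.4 Proof of Theorem 4.1

We first show that $D_{m-1}\ne\emptyset$. Suppose otherwise. We claim that every sub-formula of $\psi$ has the same value at a diagram over $\mathcal T^-$, whether (1) is read over $\mathcal T$ or over $\mathcal T^-$. By induction and $(m-1)$-invariance, it suffices to replace each fresh variant over $\mathcal T$ by an $(m-1)$-similar fresh variant over $\mathcal T^-$.

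If a new face is not joined to another face and has a deleted type, give it the type $a_m$. If the link joins a new face to the old one, use (H2). If it joins two new faces and one of them has a deleted type, give that face the type $a_m$ and choose the type of the other by (H1) and (H2). This proves the claim.

Hence $\psi$ does not distinguish $s$-rich realisations of $\mathcal T$ and $\mathcal T^-$, although $\Phi_n$ does. This contradiction shows $w(D_{m-1})\ge1$. Lemmas 4.4 and 3.2 now give $w(D_1)\ge2^{m-2}=2^n$, and the lowest nodes of $D_1$ are quantifier nodes. ∎

## 5 Modal connectives are locally read-once or exponentially succinct

**Theorem 5.1.** *Let $F$ and $G$ be finite sets of connectives. If every member of $F$ is locally read-once over $G$, then $\mathrm{ML}[F]$ has polynomial translations in $\mathrm{ML}[G]$. Otherwise, $\mathrm{ML}[F]$ is exponentially more succinct than $\mathrm{ML}[G]$.*

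**Corollary 5.2.**

1. *There is a finite set $G$ such that it is undecidable, given a unary connective $\chi$, whether $\mathrm{ML}[\{\chi\}]$ has polynomial translations in $\mathrm{ML}[G]$.*
2. *For every finite $G$, some unary connective $\chi$ makes $\mathrm{ML}[\{\chi\}]$ exponentially more succinct than $\mathrm{ML}[G]$.*

The first half of the theorem is Lemma 3.1. For the second half, the difficulty is that many thin nodes might together carry a bit that none of them carries alone. Section 5.1 shows that the prefix $\Box\Diamond$ prevents this. We prove the theorem in Section 5.2 and the corollary in Section 5.3.

### 5.1 A filter

Fix a modality $c$ and write $\Diamond$ for $\Diamond_c$. A *monotone modality* is a connective built with $\land$ and $\lor$ from formulae $\Diamond\alpha$ and $\Box\alpha$, where $\alpha$ is propositional and negation-free. We treat two settings at once.

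- **(I)** No member of $G$ mentions $c$.
- **(II)** The only modality is $c$, and each member of $G$ is $\leftrightarrow$ or a monotone modality.

Fix $\psi\in\mathrm{ML}[G]$ and a set $D$ of its nodes. A node is *modal* if it is labelled by $\Diamond$ or, in setting (II), by a monotone modality.

For a finite set $Z$ of pointed structures, let $\langle Z\rangle$ have a new initial world that satisfies no variable. Its only edges are $c$-edges to disjoint copies of the members of $Z$. At this world, a non-modal node is a fixed Boolean function of its children. A modal node depends only on the set of value tuples that its children take on $Z$, and it is monotone in these values.

Let $v$ be thin. Descend from $v$ along thin children to the first modal node, which may be $v$ itself. If this node exists and has a thin child, call that child $v^{(1)}$. Put $v^{(0)}=v$ and $v^{(i+1)}=(v^{(i)})^{(1)}$.

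Two structures are *alike* if they agree on all quiet nodes. Let $\mathcal C$ be a class of structures and $\beta$ a formula. A member of $\mathcal C$ is *contested* if it is alike to a member on which $\beta$ has the opposite value. A node is *exact* if it agrees with $\beta$ on all contested structures, or with $\neg\beta$ on all of them.

**Lemma 5.3.** *Suppose that some member of $\mathcal C$ is contested. Then there are alike structures $S^+\models\Box\Diamond\beta$ and $S^-\not\models\Box\Diamond\beta$ with the following property: if a thin node $v$ distinguishes them, then $v^{(2)}$ exists and is exact.*

*Proof.* We begin with an observation. Let $z$ be alike to some member of $Z$. By induction on quiet nodes, $\langle Z\rangle$ and $\langle Z\cup\{z\}\rangle$ are alike.

Suppose that a thin node $v$ distinguishes these two structures. Then so does the first modal node $\mu$ on its thin branch. Hence $z$ contributes a new value tuple of the children of $\mu$. It follows that $u=v^{(1)}$ exists and that

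$$u(z)\ne u(z')\ \text{ for all }z'\in Z\text{ alike to }z,\qquad u(z)=\mu(\langle Z\cup\{z\}\rangle).\tag{3}$$

For the second statement, replace $z$ by such a $z'$. This changes the value of $\mu$, and among the children of $\mu$ it changes only $u$. Now use monotonicity.

Choose finite sets $X$ and $T$ of contested structures, where $\beta$ is false on $X$ and true on $T$. Choose them so that every contested structure agrees with a member of $X\cup T$ on $\beta$ and on all nodes of $\psi$. Then each member of $X$ is alike to a member of $T$, and vice versa. Put

$$y=\langle X\rangle,\qquad Y=\{\langle X\cup\{t\}\rangle\mid t\in T\},\qquad S^+=\langle Y\rangle,\qquad S^-=\langle Y\cup\{y\}\rangle .$$

The formula $\Box\Diamond\beta$ holds in $S^+$ and fails in $S^-$. By the observation, all members of $Y$ are alike to $y$, and therefore $S^+$ and $S^-$ are alike.

Let a thin node $v$ distinguish $S^+$ and $S^-$. By (3), the node $v^{(1)}$ distinguishes $y$ from every $\langle X\cup\{t\}\rangle$. Apply the observation to $v^{(1)}$, with first modal node $\mu$ and with $u=v^{(2)}$. We obtain

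$$u(t)=\mu(\langle X\cup\{t\}\rangle)=1-\mu(y)\qquad\text{for all }t\in T.$$

So $u$ is constant on $T$. By (3), it takes the opposite value on $X$. Hence $u$ is exact. ∎

### 5.2 Proof of Theorem 5.1

Suppose that $\chi(p,\bar q)\in F$ is not read-once in $p$ over $G$. Choose a modality $c$ that occurs in neither $F$ nor $G$, so that we are in setting (I). With a new variable $z$, put

$$\varphi_0=z,\qquad\varphi_{j+1}=\Box\Diamond\,\chi\langle\Diamond\varphi_j,\bar q\rangle .$$

Then $|\varphi_n|=O(n)$. Let $\psi\in\mathrm{ML}[G]$ be equivalent to $\varphi_n$.

We construct structures $S_j^+\models\varphi_j$ and $S_j^-\not\models\varphi_j$. Let $D_j$ be the set of nodes of $\psi$ that distinguish them. We shall ensure that all nodes of $D_{j+1}$ are $D_j$-thick. Since the root of $\psi$ belongs to $D_n$, Lemma 3.2 then gives $|\psi|\ge w(D_0)\ge2^n$.

For $j=0$, take two single worlds that differ in $z$. Now let $S_j^\pm$ be given, and put $D=D_j$ and $\beta=\chi\langle\Diamond\varphi_j,\bar q\rangle$.

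For a structure $M$ without $c$-edges, define $M^*$ as follows. Every world that satisfies $p$ gets a $c$-edge to a copy of $S_j^+$, and every other world gets one to a copy of $S_j^-$. At the worlds of $M$, all variables other than $\bar q$ are made false. Then $M^*\models\beta$ if, and only if, $M\models\chi$.

For each node $v$ that is not thick, we define $\kappa_v\in\mathrm{ML}[G]$ by recursion.

- The variables $\bar q$ are kept, and all other variables become $\bot$.
- A node $\Diamond u$ becomes $p$, $\neg p$, $\top$ or $\bot$, according to the values of $u$ on $S_j^+$ and $S_j^-$.
- Any other operator is kept, and the translation is applied to its arguments.

At every world of $M$, the value of $\kappa_v$ in $M$ equals that of $v$ in $M^*$. If $v$ is quiet, then $\kappa_v$ does not contain $p$. If $v$ is thin, it contains $p$ at most once.

Let $\mathcal C$ be the class of all $M^*$. There are finitely many classes of alike structures in $\mathcal C$. Each is described, in terms of $M$, by a Boolean combination of the formulae $\kappa_v$ with $v$ quiet. Let $\sigma$ be the disjunction of the descriptions of the contested classes. Let $\rho$ be the disjunction for the classes on which $\beta$ is always true. Neither formula contains $p$.

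If no structure were contested, we would have $\chi\equiv\rho$. If a thin node $u$ were exact, we would have

$$\chi\equiv\rho\lor(\sigma\land\kappa_u)\quad\text{or}\quad\chi\equiv\rho\lor(\sigma\land\neg\kappa_u).$$

These equivalences would hold on all structures, since none of the formulae mentions $c$. Each of them contradicts the choice of $\chi$. Hence Lemma 5.3 yields structures $S_{j+1}^\pm$ that are distinguished by $\varphi_{j+1}$, but by no quiet or thin node. ∎

**Remark 5.4.** On the relations other than $c$, the proof only forms disjoint unions and adds one-point frames. The theorem therefore remains true when these relations are restricted to any class of frames that is closed under disjoint unions and contains a one-point frame. An example is a family of equivalence relations. Equivalence and the read-once property are then understood relative to that class.

### 5.3 Proof of Corollary 5.2

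(1) We use modalities $0,\dots,6$ and split $1,\dots,6$ into the triples $\{1,2,3\}$ and $\{4,5,6\}$. A world has *colour* $i\ge1$ if it has an $i$-successor and no $i'$-successor for any other $i'\ge1$. Let the variable-free formula $\tau_i$ express this. Let $\tau_i'$ be the disjunction for the other two colours in the triple of $i$. With $\oplus$ denoting exclusive or, put

$$\theta_i(p)=p\oplus\bigl(\tau_i\land\Diamond_0(\tau_i'\land p)\land\Diamond_0(\tau_i'\land\neg p)\bigr).$$

On any frame, $\theta_i$ acts on sets of worlds. It is an involution, because it changes only worlds of colour $i$ and inspects only worlds of other colours. It commutes with negation and with the three operators of the other triple. We thus obtain a connective $\theta_g$ for each element $g$ of

$$\Gamma=(\mathbb Z_2*\mathbb Z_2*\mathbb Z_2)\times(\mathbb Z_2*\mathbb Z_2*\mathbb Z_2).$$

This action is faithful on finite frames. Suppose, say, that the first component of $g$ is a reduced word $i_1\cdots i_r$ with $r\ge1$. Take a $0$-path $w_1,\dots,w_{r+1}$ with colours $i_1,\dots,i_r,i_{r+1}$, where $i_{r+1}\in\{1,2,3\}\setminus\{i_r\}$. Give each $w_h$ with $h\le r$ one more $0$-successor, which has a colour in $\{1,2,3\}\setminus\{i_h\}$ and no $0$-successors. Colours are produced by edges to an additional world without successors.

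The second component of $g$ acts trivially on this frame. Start with the set $\{w_{r+1}\}$. After $\theta_{i_r},\dots,\theta_{i_h}$ have been applied, the set contains $w_h$ but none of $w_1,\dots,w_{h-1}$. In the end it contains $w_1$, so $\theta_g\not\equiv p$.

Let $H\le\Gamma$ have a finite generating set that is closed under inverses, and let $G$ consist of the connectives of these generators. We claim that $\theta_g$ is read-once over $G$ exactly if $g\in H$. If $g\in H$, we compose members of $G$.

Conversely, a read-once formula for $\theta_g$ is a composition of members of $G$ and of operators

$$\neg,\qquad\Diamond_m,\qquad\alpha\land(\cdot),\qquad\alpha\lor(\cdot),$$

where $\alpha$ does not contain $p$. On each finite structure, this composition permutes the sets of worlds, and hence so does every factor. A single world without edges excludes the factors $\Diamond_m$. The last two kinds of factors are permutations only if they are the identity. So, on finite frames, $\theta_g$ equals $\theta_h$ or $\neg\theta_h$ for some $h\in H$. The single world excludes the negation, and faithfulness gives $g=h$.

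The group $\Gamma$ contains the direct product of two free groups of rank two. By Mihailova's theorem [Mih58], this product has a finitely generated subgroup $H$ with undecidable membership problem. Now apply Theorem 5.1.

(2) Let $\chi=\Diamond_mp\land\Diamond_m\neg p$, where $m$ does not occur in $G$. Consider an initial world with two $m$-successors and no further edges. Let $p$ take values $y_1,y_2$ at the successors, and let all other values of variables be false. Then $\chi$ computes $y_1\oplus y_2$. An $\mathrm{ML}[G]$-formula with at most one occurrence of $p$ computes $g(h(y_1)\lor h(y_2))$ for some unary functions $g$ and $h$. So $\chi$ is not read-once over $G$, and Theorem 5.1 applies. ∎

## 6 With one modality, the dichotomy is decidable

In this section, $\Diamond$ is the only modality. The criterion of Theorem 5.1 must then be changed. The connective

$$\Diamond(\Box\bot\land p)\land\Diamond(\Box\bot\land\neg p)$$

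is not read-once, since it is neither increasing nor decreasing in $p$. But it evaluates its argument only at worlds without successors, where every formula is propositional, so it can be removed at polynomial cost. We show that worlds of bounded height are the only source of exceptions.

Let $F$ be finite, let $r\ge1$ bound the modal depths of its members, and put $\tau=\Diamond^r\top$. For $\chi(p_1,\dots,p_s)\in F$, define

$$\chi^*(\bar p,\bar p')=\chi\bigl((\tau\land p_1)\lor(\neg\tau\land p_1'),\ \dots,\ (\tau\land p_s)\lor(\neg\tau\land p_s')\bigr).$$

This formula has modal depth at most $2r$.

**Theorem 6.1.** *Let $G$ be a finite set that consists of monotone modalities and possibly $\leftrightarrow$. If, for all $\chi\in F$, the formula $\chi^*$ is read-once over $G$ in each unprimed variable, then $\mathrm{ML}_1[F]$ has polynomial translations in $\mathrm{ML}_1[G]$. Otherwise, it is exponentially more succinct than $\mathrm{ML}_1[G]$. Given $F$ and $G$, one can decide which case applies.*

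The choices $G=\emptyset$ and $G=\{\leftrightarrow\}$ are the two classes of [BKS25]. In contrast to the Boolean case, there are now infinitely many classes.

**Corollary 6.2.** *Let $\theta_m(p,q_1,\dots,q_m)=\bigwedge_{i\le m}\Diamond(q_i\land p)$. For each $m\ge1$, the logic $\mathrm{ML}_1[\{\theta_m\}]$ has polynomial translations in $\mathrm{ML}_1[\{\theta_{m+1}\}]$, and the latter is exponentially more succinct than the former.*

*Proof.* The translation repeats the argument $q_m$ or, when one of the $q_i$ is the largest argument, unfolds the definition; see Lemma 3.1.

For the gap, take $r=1$. Consider a root that has, for each $i\le m+1$, two children satisfying $q_i$ and no other $q_{i'}$. Give each child a successor. As a function of the values of $p$ at the children, $\theta_{m+1}^*$ is $\bigwedge_{i\le m+1}(y_i\lor y_i')$.

A formula over $\theta_m$ with one occurrence of $p$ computes a conjunction of at most $m$ clauses or the negation of such a conjunction. Our function needs $m+1$ clauses, and its negation needs $2^{m+1}$. Now apply Theorem 6.1. ∎

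### 6.1 The upper bound and decidability

A world has *height less than $h$* if it satisfies $\neg\Diamond^h\top$. We claim that, for fixed $h$, every $\varphi\in\mathrm{ML}_1[F]$ agrees at all such worlds with a basic modal formula $\varphi^{<h}$ of polynomial size. For $h=0$, take $\bot$.

For the step, write each operator as a Boolean combination of its variables $\bar p$ and of formulae $\Diamond\alpha(\bar p)$. At a world of height less than $h+1$, we may replace $\Diamond\alpha(\varphi_1,\dots,\varphi_s)$ by $\Diamond\alpha(\varphi_1^{<h},\dots,\varphi_s^{<h})$. Doing so at every node turns $\varphi$ into a propositional formula of size $O(|\varphi|)$ over a fixed finite basis, whose atoms are basic modal formulae of polynomial size. Propositional formulae over any finite basis have polynomial translations into the De Morgan basis [Pra75]. This proves the claim.

Now replace each node $\chi\langle\varphi_1,\dots,\varphi_s\rangle$ of $\varphi$ by $\chi^*\langle\varphi_1,\dots,\varphi_s,y_1,\dots,y_s\rangle$, where $y_i$ is a new variable that stands for $\varphi_i^{<r}$. A largest argument can always be found among the first $s$. Apply Lemma 3.1, and then substitute $\varphi_i^{<r}$ for $y_i$. The result is equivalent to $\varphi$ and has polynomial size.

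For decidability, suppose that $\chi^*$ is read-once in $p$ over $G$. In a witnessing formula, we may replace variables that do not occur in $\chi^*$ by $\bot$. We may also replace each modal node that lies below $2r$ other modal nodes by its value at a world without successors. So the witness can be taken to have modal depth at most $2r$ and no additional variables.

There are finitely many equivalence classes of such formulae, and equivalence is decidable. By induction on the depth, we compute the classes that have a representative with at most one occurrence of $p$. To this end, we close $p$ and the $p$-free classes under the operators, with all arguments but one $p$-free.

### 6.2 The lower bound

Suppose that $\chi^*$ is not read-once in $p=p_1$ over $G$, and let $\bar q$ list its other variables. With a new variable $e$, write

$$\Diamond^\circ\alpha=\Diamond(\neg e\land\alpha),\qquad\Diamond^e\alpha=\Diamond(e\land\Diamond\alpha),\qquad\tau^\circ=(\Diamond^\circ)^r\top .$$

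To *attach* a structure $S$ to a world means to give the world a new successor that satisfies only $e$ and whose only successor is a copy of $S$. Starting with a new variable $\varphi_0$, put

$$\beta_1=(\Diamond^\circ)^r\Diamond^e\varphi_j,\qquad\varphi'=\Box\Diamond\beta_1,\qquad\beta_2=\chi\langle\lambda_1,\dots,\lambda_s\rangle,\qquad\varphi_{j+1}=\Box\Diamond\beta_2,$$

where

$$\lambda_1=(\Diamond^\circ)^r\Diamond^e\varphi'\lor(\neg\tau^\circ\land p_1'),\qquad\lambda_i=(\tau^\circ\land p_i)\lor(\neg\tau^\circ\land p_i')\quad(i>1).$$

Again $|\varphi_n|=O(n)$. Let $\psi\in\mathrm{ML}_1[G]$ be equivalent to $\varphi_n$. As in Section 5.2, it suffices to construct $S_{j+1}^\pm$ from $S_j^\pm$ so that only $D_j$-thick nodes distinguish them. Throughout, quiet and thin refer to $D_j$.

We are in setting (II). So the value of a thin node $v$ at a world is determined by the values of $v^{(d)}$ at distance $d$ and by the values of quiet nodes.

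There is a new difficulty. A single branch of $\psi$ might read the hidden bit at several depths. The first step excludes this.

**Step 1: spacing.** For a bit string $x=x_1\cdots x_\ell$, let $P_x$ be a path $w_1,\dots,w_\ell$ with initial world $w_1$. Attach $S_j^+$ to $w_i$ if $x_i=1$, and $S_j^-$ otherwise. If $\ell>r$, then $\beta_1$ has the value $x_{r+1}$ on $P_x$.

Quiet nodes do not distinguish $S_j^+$ from $S_j^-$. So, for strings of equal length, they agree at corresponding path worlds and at corresponding $e$-worlds. In particular, every $P_x$ with $\ell>r$ is contested. Applied to the class of all $P_x$ and to $\beta_1$, Lemma 5.3 yields alike structures $T^+\models\varphi'$ and $T^-\not\models\varphi'$.

*Claim. If $v$ is thin and $1\le d\le r$, then $v$ and $v^{(d)}$ do not both distinguish $T^+$ and $T^-$.*

Otherwise, $u=v^{(2)}$ and $u^{(d)}$ are both exact. Take strings $x,x'$ of length $2r+1$ that differ only in position $r+1$. The worlds at depth $d$ in $P_x$ are $w_{d+1}$ and worlds in the attachments of $w_1,\dots,w_d$. These attachments are the same in $P_{x'}$.

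In both cases, the structure at $w_{d+1}$ is contested, and $\beta_1$ has the value $x_{d+r+1}=x'_{d+r+1}$ there. Since $u^{(d)}$ is exact, it has the same values at depth $d$ in $P_x$ and in $P_{x'}$. Hence $u$ does not distinguish $P_x$ from $P_{x'}$. But $\beta_1$ does, which contradicts the exactness of $u$.

**Step 2: extracting a read-once formula.** Let $M$ be a finite tree of height at most $2r$. Define $M^*$ as follows. To each world at depth $i\ge r$, attach $T^+$ if its ancestor at depth $i-r$ satisfies $p$, and $T^-$ otherwise. At the worlds of $M$, make all variables other than $\bar q$ false.

Up to depth $r$, the structure $M^*$ has the same worlds as $M$. At these worlds, $\lambda_i$ has the value that $(\tau\land p_i)\lor(\neg\tau\land p_i')$ has in $M$. Hence $M^*\models\beta_2$ if, and only if, $M\models\chi^*$.

Let $u$ be a node, $i\le2r$ and $\varepsilon\in\{0,1\}$. Suppose that $p$ has the constant value $\varepsilon$ on $M$. Then the value of $u$ in $M^*$ at a world of $M$ at depth $i$ depends only on the $\bar q$-bisimulation type of the sub-tree of $M$ at that world. This sub-tree has height at most $2r-i$. So the value is expressed in $M$ by a $p$-free formula $[u]_{i,\varepsilon}$ of modal depth at most $2r-i$.

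If $u$ is quiet, its value does not depend on $p$ at all, because $T^+$ and $T^-$ are alike. In this case we put $\kappa_u=[u]_{0,0}$.

Now let $v$ be thin. The copies of $T^\pm$ have their initial worlds at depths $r+2,\dots,2r+2$. The copies at depth $i$ can influence the value of $v$ at the root only if $v^{(i)}$ distinguishes $T^+$ and $T^-$. By the claim, this happens for at most one $i$ in this range. If there is none, put $\kappa_v=[v]_{0,0}$.

Otherwise, let $d=i-r-2$, so that $0\le d\le r$. The copies at depth $i$ encode the values of $p$ at depth $d$. Put $\alpha_\varepsilon=[v^{(d)}]_{d,\varepsilon}$. At a world of depth $d$, the node $v^{(d)}$ has the value of $\alpha_1$ if $p$ holds there, and the value of $\alpha_0$ if not. This can be written with one occurrence of $p$:

- If $G$ contains $\leftrightarrow$, use $(\alpha_0\land\alpha_1)\lor\bigl((\alpha_0\lor\alpha_1)\land(p\leftrightarrow\alpha_1)\bigr)$.
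- Otherwise, every operator on the thin branch is increasing or decreasing in its thin child. So one of $\alpha_0,\alpha_1$ implies the other on all trees of height at most $2r-d$. Use $\alpha_0\lor(p\land\alpha_1)$ or $\alpha_1\lor(\neg p\land\alpha_0)$ accordingly.

Substitute this formula for $v^{(d)}$ in $v$. Replace each quiet child $u$ that hangs off the branch from $v$ to $v^{(d)}$ by $[u]_{h,0}$, where $h\le d$ is the depth at which $u$ is evaluated. Call the result $\kappa_v$. It contains $p$ once and has modal depth at most $2r$, and $M\models\kappa_v$ if, and only if, $M^*\models v$.

We finish as in Section 5.2, with $\beta_2$ and the class of all $M^*$. Suppose that no structure were contested, or that some thin node $u$ were exact. Then $\chi^*$ would agree, on all finite trees of height at most $2r$, with one of

$$\rho,\qquad\rho\lor(\sigma\land\kappa_u),\qquad\rho\lor(\sigma\land\neg\kappa_u).$$

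All these formulae have modal depth at most $2r$, so the agreement would be an equivalence. This contradicts the choice of $\chi^*$. Hence Lemma 5.3 provides the required structures $S_{j+1}^\pm$, and the proof of Theorem 6.1 is complete. ∎

## 7 Conclusion

The Boolean dichotomy of [BKS25] holds in $k$-variable first-order logic precisely for $k\ge2$. In multi-modal logic, the choice between any two finite sets of abbreviations is governed by one criterion: being locally read-once gives polynomial translations, and every failure of it costs an exponential. In unimodal logic, the same is true for the targets of Theorem 6.1 once worlds of bounded height are set aside.

Several questions remain open. Theorem 4.1 uses relations of arity $k$ and no built-in order. We do not know whether it holds on finite graphs for $k\ge3$, or on ordered structures. We also do not know whether intermediate growth rates occur in unimodal logic when the target connectives are arbitrary. Finally, one may ask for a propositional counterpart of Theorem 5.1: does every failure of Cherukhin's criterion lead to a gap of the form $n^{1+\varepsilon}$?
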